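\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Fair Assignment under Positive Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $n$ agents are sent to $m$ posts and each of them enjoys company, which
lottery over assignments is a fair compromise?

An assignment is blocked when $t$ agents would rather be together at some post
$b$, and with unrestricted preferences every assignment can be blocked. We
prove that there is always a lottery under which, for every $b$ and $t$, the
expected number of agents who prefer post $b$ with congestion $t$ to their own
allocation is at most $8t$. The constant does not depend on $n$, $m$ or the
preferences, and the lottery can be sampled in expected polynomial time.

The lottery has a competitive foundation. We define an ordinal free entry
equilibrium among posts and show that, at a markup of $10$, some feasible and
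ordinally efficient lottery stochastically dominates every agent's equilibrium
demand. The stability bound extends to weighted congestion, to matching with
lower quotas and, when posts can be duplicated, to arbitrary preferences over
group sizes.
\end{abstract}

\section{introduction}

A town with more taxpayers, a platform with more users or a project with more
volunteers often serves each member better. People with different tastes must
then trade the benefits of size against the choice of a group that suits them.
Whether they can be sorted so that no coalition wants to secede is the central
question of the literature following Tiebout (\cite{Tie}). In general they
cannot. The classic positive answers restrict preferences to a line or a tree
(\cite{GW}, \cite{Dem}), or assume that efficient groups are small relative to
the economy (\cite{KW}, \cite{EGSZ}).

Bogomolnaia and Moulin (\cite{BM}) take a normative view of the opposite case,
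where congestion is a nuisance. They give each agent a worst case guarantee,
define a fractional competitive solution in which congestion acts as a price,
and implement it by a lottery. They leave open the search for a fair randomised
compromise, in the same competitive spirit, when congestion is desirable.

That case is harder for a simple reason. A post is attractive only if enough
agents actually come, so a promise to one agent requires the simultaneous
presence of many others. Rounding a fractional solution becomes a problem of
packing overlapping coalitions of very different sizes.

\textit{Our results}. We give a competitive solution for all ordinal
preferences that increase with congestion. Entrepreneurs post offers
``post $a$ with $t$ members'' at random, and enter until an offer expects $C$
times the clientele it needs. Such an equilibrium always exists. Our main
result is that for $C=10$ it can be \textit{implemented}: a lottery over
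feasible assignments gives every agent at least her equilibrium demand, in the
sense of stochastic dominance (Theorem 1). The same construction shows that
every problem has a lottery that is stable up to the factor $8$, and that it
can be sampled efficiently (Theorem 2). To our knowledge no stability bound
independent of $n$, $m$ and the preferences was known for this problem.

The bound holds in expectation, for each post and size. We do not prove that a
single assignment meets all these bounds at once, nor that $8$ is optimal. No
constant below $1$ is possible.

\subsection{overview of the paper}

Section 2 has the model and section 3 the individual guarantee, which all our
assignments respect (Lemma 1). Section 4 defines stability. Section 5 defines
competitive menus and proves that they exist (Proposition 1). They yield
deterministic assignments that are stable up to a logarithmic factor
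(Proposition 2).

Section 6 is the core of the paper. Lemma 2 rounds a menu by drafting teams of
agents, smallest teams first. Although the teams compete for members, the
chance that an agent finds none of her favourite offers open decays
exponentially in their total rate. This removes the logarithm and gives
Theorems 1 and 2. Section 7 treats lower quotas and non monotone preferences,
and section 8 concludes. The Appendix has two proofs and the extension to
weighted congestion.

\subsection{related literature}

1) Under positive externalities even a pure Nash equilibrium of the free
mobility game can fail to exist (\cite{KLW}). Core stable outcomes exist on one
dimensional and tree domains (\cite{GW}, \cite{Dem}). Approximate cores and
club equilibria exist when small groups realise the gains from cooperation
(\cite{KW}, \cite{EGSZ}), and \cite{CP} introduces lotteries over clubs in a
continuum economy. Anonymous hedonic games (\cite{BKS}, \cite{BJ}) and college
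admissions with lower quotas (\cite{BFIM}) can have no stable outcome.

2) The closest results concern committee selection. Our definition of stability
adapts the \textit{stable lotteries} of Cheng, Jiang, Munagala and Wang
(\cite{CJMW}), which extend maximal lotteries (\cite{Fis}). Jiang, Munagala and
Wang (\cite{JMW}) obtain approximately stable lotteries and committees with
arbitrary costs; see \cite{CLRVW}, \cite{SN} and \cite{NSL} for sharper bounds.
In those models the only constraint is a global budget, and an elected
candidate serves a voter whoever else uses it. Here each open post needs its
own members, and an agent can be a member at one post only. The committee
theorems do not address this constraint.

3) Our competitive menus are close to the ordinal Lindahl equilibria of
\cite{SN} and to Shah's random-size stable lotteries (\cite{Sha}), and their
existence is a standard fixed point argument. Proposition 2 adapts the
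iteration of \cite{JMW}. The new ingredient is Lemma 2. It is a form of
contention resolution (\cite{CVZ}), but the usual guarantee, that each sampled
element survives with constant probability, is too weak for us. We need an
exponential bound on the probability that a whole set of elements is wiped out.

\section{the ordinal model}

The set $A$ has $m$ posts and the set $N$ has $n$ agents. An
\textit{assignment} $P$ sends each agent to a post, and the congestion $s_a$ is
the number of agents at $a$. If $i$ is at $a$ her \textit{allocation} is
$P_i=(a,s_a)$. It belongs to $\mathcal{F}=A\times\{1,\dots,n\}$. We also call
an element $f=(a,t)$ of $\mathcal{F}$ an \textit{offer}, of \textit{size}
$t_f=t$.

Agent $i$ has a strict ranking $\succ_i$ of $\mathcal{F}$. Congestion is
positive: $(a,s+1)\succ_i(a,s)$ for all $a$ and $s<n$. Nothing else is assumed.
For a vector $v$ and a set $S$ we write $v(S)=\sum_{j\in S}v_j$.

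Our stability bounds also hold for preferences with ties that increase only
weakly with congestion. Break the ties in favour of higher congestion: an agent
who strictly preferred $f$ to her allocation still does.

\section{the individual guarantee}

\textbf{Definition 1} \textit{An allocation is acceptable to agent $i$ if it is
not among her $n+m-2$ worst, and is at least as good as $(a,1)$ for every post
$a$. These allocations form the set $\mathcal{F}_i$. An assignment is safe if
$P_i\in\mathcal{F}_i$ for all $i$.}\smallskip

The set $\mathcal{F}_i$ is a non empty top segment of $i$'s ranking. It is
observed in \cite{BM} that each agent can veto $n-1$ allocations. The same
greedy argument gives the slightly stronger statement that we need.\smallskip

\textbf{Lemma 1} \textit{Suppose some agents are already assigned. The others
can be assigned so that each of them gets an acceptable allocation.}\smallskip

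\textbf{Proof} First send each waiting agent who accepts some $(a,1)$ to that
post. Every agent still waiting rejects exactly her $n+m-2$ worst allocations.

Treat all posts but the last in turn. If $a$ already has $c$ agents, take the
largest $k\geq0$ such that $k$ waiting agents accept $(a,c+k)$, and send them to
$a$. Now $s_a=c+k$. By maximality of $k$, an agent still waiting rejects
$(a,s_a+1)$, hence at least $s_a+1$ allocations at $a$.

Send the remaining agents to the last post $b$. Each of them rejects at most
$n+m-2-\sum_{a\neq b}(s_a+1)=s_b-1$ allocations at $b$, so she accepts
$(b,s_b)$. $\blacksquare$

\section{stability}

Agent $i$ \textit{claims} the offer $f$ at $P$ if $f\succ_iP_i$. Let $c_P(f)$
be the number of such agents. A coalition can improve upon $P$ by its own means
exactly when $c_P(f)\geq t_f$ for some $f$.\smallskip

\textbf{Definition 2} \textit{A lottery over assignments is $\alpha$-stable if
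$\mathbb{E}[c_P(f)]\leq\alpha t_f$ for every $f\in\mathcal{F}$.}\smallskip

This bounds the appeal of any secession by its size. Suppose a coalition $T$
plans to spread over some posts on its own. The expected number of agents, in
or out of $T$, who prefer one of the allocations so created to their own is at
most $\alpha|T|$.\smallskip

\textbf{Example 1: a cycle.} Let $t\geq3$ and $n=m=2t-1$, and label agents and
posts modulo $n$. Everyone prefers congestion at least $t$ to congestion below
$t$. Among allocations of the first kind the post comes first, and agent $i$
ranks the posts in the order $i,i+1,\dots,i-1$. Complete the preferences in any
rotation invariant way.

At most one post reaches congestion $t$. If post $a$ does, every agent other
than $a$ claims $(a-1,t)$. If none does, everybody claims every $(b,t)$. So at
every assignment some offer of size $t$ has at least $2t-2$ claims.

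In both cases $\sum_bc_P(b,t)\geq n(n-1)/2$. Under any lottery, therefore, some
offer $(b,t)$ has at least $t-1$ expected claims. Letting $t$ grow, no factor
$\alpha<1$ works for all problems.

\section{competitive menus}

A \textit{menu} is a vector $z\in\mathbb{R}_+^{\mathcal{F}}$ of entry rates.
The number of entrepreneurs posting $f$ is Poisson with mean $z_f$,
independently across offers. Each agent picks her best acceptable posted offer,
and falls back on her guarantee if there is none. All agents face the same
offers, so nobody envies another's pick.

Let $q_i(f)=z(\{g:g\succeq_if\})$. With probability $e^{-q_i(f)}$ nothing as
good as $f$ is posted. So agent $i$ picks $f\in\mathcal{F}_i$ with probability
\[
x_{if}=e^{-q_i(f)}(e^{z_f}-1).
\]
We set $x_{if}=0$ if $f\notin\mathcal{F}_i$, and write $N_f$ for the set of
agents who accept $f$. The expected clientele of one entrepreneur posting $f$
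is
\[
d_f(z)=\frac{e^{z_f}-1}{z_f}\sum_{i\in N_f}e^{-q_i(f)},
\]
where the fraction equals $1$ at $z_f=0$.\smallskip

\textbf{Definition 3} \textit{The menu $z$ is competitive with markup $C\geq1$
if $d_f(z)\leq Ct_f$ for all $f$, with equality if $z_f>0$.}\smallskip

At $C=1$ every posted offer attracts on average the congestion it promises, and
no other offer would attract more than it promises. A higher markup leaves a
safety margin.\smallskip

\textbf{Proposition 1} \textit{For every $C\geq1$ there is a competitive menu.
Every such menu satisfies}
\begin{equation}
\sum_{i\in N_f}e^{-q_i(f)}\leq Ct_f\quad\text{for all }f. \label{eq:entry}
\end{equation}

\textbf{Proof} The functions $d_f$ are continuous, and
$z_fd_f(z)=\sum_ix_{if}\leq n$. On the cube $[0,n+1]^{\mathcal{F}}$ replace each
$z_f$ by the point of $[0,n+1]$ nearest to $z_f+d_f(z)-Ct_f$. Brouwer's theorem
gives a fixed point. There $z_f=n+1$ is impossible, as it would imply
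$d_f(z)<1$. So the fixed point meets Definition 3. Inequality (\ref{eq:entry})
follows from $e^u-1\geq u$. $\blacksquare$\smallskip

Thus competitive demands are $C$-stable. They are not feasible, because the
clientele of an offer is right only on average. A greedy rounding, given in the
Appendix, repairs this at a logarithmic cost.\smallskip

\textbf{Proposition 2} \textit{Every problem has a safe assignment $P$ such
that $c_P(f)\leq6t_f\log_2(2n/t_f)$ for all $f$.}

\section{implementing competitive menus}

\subsection{the draft}

Fix $C>1$. A \textit{plan} is a menu $z$ together with numbers $y_{if}\geq0$,
zero unless $f\in\mathcal{F}_i$, such that for all $i$ and $f$
\begin{equation}
y_{if}\leq z_f,\qquad\sum_gy_{ig}\leq1,\qquad\sum_jy_{jf}=Ct_fz_f.
\label{eq:plan}
\end{equation}
Write $r_i(f)=\sum_{g\prec_if}y_{ig}$. A competitive menu with $y=x$ is a plan,
since $x_{if}\leq1-e^{-z_f}\leq z_f$. For this plan
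\begin{equation}
r_i(f)\leq e^{-q_i(f)}, \label{eq:tail}
\end{equation}
because $i$ picks an offer worse than $f$ only if nothing as good as $f$ is
posted.\smallskip

\textbf{Lemma 2} \textit{Fix a plan and $\lambda>0$, and let
$\kappa=\lambda(2-e^{\lambda/(C-1)})$. There is a lottery over safe assignments
such that, for all $i$ and $f\in\mathcal{F}_i$,}
\begin{equation}
\Pr[f\succ_iP_i]\leq e^{-\kappa q_i(f)}
+\frac{\lambda}{C}\bigl(1-e^{-\lambda q_i(f)}\bigr)r_i(f). \label{eq:main}
\end{equation}

\textbf{Proof} \textit{Step 1: construction.} Number the offers with positive
rate as $1,\dots,K$, so that $t_1\leq\dots\leq t_K$. Put $p_{jk}=y_{jk}/(Cz_k)$.
By (\ref{eq:plan})
\begin{equation}
p_{jk}\leq\frac1C,\qquad\sum_kz_kp_{jk}\leq\frac1C,\qquad\sum_jp_{jk}=t_k.
\label{eq:p}
\end{equation}

We treat the offers in this order and keep a set $D$ of drafted agents,
initially empty. Offer $k$ makes $M_k$ successive attempts, where the $M_k$ are
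independent Poisson variables with means $\lambda z_k$. At each attempt let
\[
\delta=\frac{1}{t_k}\sum_{j\in D}p_{jk}.
\]
The attempt succeeds with probability $\max\{0,1-\frac{C}{C-1}\delta\}$. A
failure changes nothing. After a success offer $k$ is \textit{open}, and we add
to $D$ a random \textit{team} of exactly $t_k$ undrafted agents, containing each
$j\notin D$ with probability $p_{jk}/(1-\delta)$.

Such a team exists. Success requires $1-\delta>1/C$, so by (\ref{eq:p}) these
probabilities are at most $1$, and they sum to $t_k$. Lay half open intervals of
these lengths end to end on $[0,t_k)$, and select those that meet
$U+\mathbb{Z}$, with $U$ uniform on $[0,1)$.

The probability of success is at most $1-\delta$. Hence, whatever happened
before,
\begin{equation}
\text{an attempt of offer }k\text{ drafts }j\text{ with probability at most }
p_{jk}. \label{eq:attempt}
\end{equation}

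At the end each team goes to the post of its offer. An undrafted agent who
accepts some open offer goes to the post of her favourite one. The others are
placed by Lemma 1. Every open offer $(a,t)$ has $s_a\geq t$, and teams contain
only agents who accept their offer. So the assignment is safe.\smallskip

\textit{Step 2: two bad events.} Fix $i$ and $f\in\mathcal{F}_i$. Let $Q$ be
the set of numbered offers that $i$ finds at least as good as $f$, and
$q=z(Q)=q_i(f)$. If $f\succ_iP_i$ then one of the following occurs:

\noindent $E_1$: no offer in $Q$ is open;

\noindent $E_2$: some offer in $Q$ makes an attempt, and $i$ is drafted by an
offer outside $Q$.

Given $M_1,\dots,M_K$, by (\ref{eq:attempt}) agent $i$ is drafted outside $Q$
with probability at most $\sum_{k\notin Q}M_kp_{ik}$. As the $M_k$ are
independent,
\[
\Pr[E_2]\leq(1-e^{-\lambda q})\sum_{k\notin Q}\lambda z_kp_{ik}
=\frac{\lambda}{C}(1-e^{-\lambda q})r_i(f).
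\]

\textit{Step 3: $\Pr[E_1]\leq e^{-\kappa q}$.} For $0\leq k\leq K$, measure the
importance of agent $j$ to the offers of $Q$ still to come by
\[
h_k(j)=\sum_{\ell\in Q,\ \ell>k}\frac{z_\ell\,p_{j\ell}}{t_\ell}.
\]
Clearly $h_k\leq h_0$, and $h_0(N)=q$ by (\ref{eq:p}). Since $t_\ell\geq t_k$
for $\ell>k\geq1$, we also have $h_k(j)\leq1/(Ct_k)$. Therefore
\begin{equation}
h_k(T)\leq1/C\quad\text{for every team }T\text{ of offer }k. \label{eq:jump}
\end{equation}
This is why small offers go first: no single team can do much harm to $Q$.

Let $\mu=\lambda C/(C-1)$, and let $D_k$ be the drafted set once offers
$1,\dots,k$ have been treated. Define
\[
\Phi_k=
\begin{cases}
e^{\mu h_k(D_k)} & \text{if no offer in }Q\cap\{1,\dots,k\}\text{ is open},\\
0 & \text{otherwise}.
\end{cases}
\]
Then $\Phi_0=1$, and $\Phi_K$ is the indicator of $E_1$. Write
$\mathbb{E}_{k-1}$ for the expectation given the treatment of the first $k-1$
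offers.

Suppose $k\in Q$, and let $\delta$ be computed at $D_{k-1}$. Then $\Phi_k=0$
unless all attempts of $k$ fail, in which case $D_k=D_{k-1}$. They all fail
with probability
\[
\exp\bigl(-\lambda z_k\max\{0,1-\tfrac{C}{C-1}\delta\}\bigr)
\leq e^{-\lambda z_k+\mu z_k\delta}.
\]
As $h_k(D_{k-1})+z_k\delta=h_{k-1}(D_{k-1})$, we get
\begin{equation}
\mathbb{E}_{k-1}[\Phi_k]\leq e^{-\lambda z_k}\Phi_{k-1}. \label{eq:in}
\end{equation}

Suppose $k\notin Q$, so that $h_k=h_{k-1}$. Let
$\eta=e^{\mu/C}-1=e^{\lambda/(C-1)}-1$. By convexity $e^{\mu u}\leq1+\eta Cu$ on
$[0,1/C]$. An attempt multiplies $e^{\mu h_k(D)}$ by $e^{\mu h_k(T)}$, where $T$
is its team, empty after a failure. By (\ref{eq:attempt}) and (\ref{eq:jump}),
the conditional expectation of this factor is at most $1+\gamma_k$, where
\[
\gamma_k=\eta C\sum_jp_{jk}h_0(j).
\]
The number $\gamma_k$ is not random, and
$\mathbb{E}[(1+\gamma_k)^{M_k}]=e^{\lambda z_k\gamma_k}$. Hence
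\begin{equation}
\mathbb{E}_{k-1}[\Phi_k]\leq e^{\lambda z_k\gamma_k}\Phi_{k-1}. \label{eq:out}
\end{equation}

By (\ref{eq:p}), $\sum_{k\notin Q}z_k\gamma_k\leq\eta\,h_0(N)=\eta q$. Chaining
(\ref{eq:in}) and (\ref{eq:out}) gives
\[
\Pr[E_1]=\mathbb{E}[\Phi_K]\leq e^{-\lambda q+\lambda\eta q}=e^{-\kappa q}.
\quad\blacksquare
\]

\subsection{the competitive compromise}

\textbf{Definition 4} \textit{A lottery over safe assignments implements the
menu $z$ if $\Pr[f\succ_iP_i]\leq e^{-q_i(f)}$ for all $i$ and
$f\in\mathcal{F}_i$.}\smallskip

In words, each agent's allocation stochastically dominates what she gets by
choosing freely from the random menu.

When several lotteries implement a menu we let the agents vote. For lotteries
$L,L'$, draw $P$ from $L$ and $P'$ from $L'$ independently. Let $V(L,L')$ be the
expected number of agents who prefer $P$, minus the expected number who prefer
$P'$. A \textit{competitive compromise} for $z$ is a lottery $L$ implementing
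$z$ such that $V(L,L')\geq0$ for every $L'$ implementing $z$. A lottery is
\textit{ordinally efficient} if no other lottery stochastically dominates it
for every agent, strictly for some.\smallskip

\textbf{Theorem 1} \textit{In any problem let $z$ be a competitive menu with
markup $10$.}

\noindent $i)$ \textit{Some lottery implements $z$.}

\noindent $ii)$ \textit{Every lottery implementing $z$ is $10$-stable.}

\noindent $iii)$ \textit{There is a competitive compromise for $z$, and every
one is ordinally efficient.}\smallskip

\textbf{Proof} \textit{Statement} $i)$ Apply Lemma 2 with $y=x$, $C=10$ and
$\lambda=2$. As $e^{2/9}<5/4$ we have $\kappa>3/2$. Put $u=e^{-q_i(f)/2}$. By
(\ref{eq:tail}), (\ref{eq:main}) and the inequality $1-u^4\leq4(1-u)$,
\[
\Pr[f\succ_iP_i]\leq u^2\Bigl(u+\frac{1-u^4}{5}\Bigr)\leq u^2=e^{-q_i(f)}.
\]

\noindent\textit{Statement} $ii)$ At a safe assignment only agents in $N_f$ can
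claim $f$. Sum over them and use (\ref{eq:entry}).\smallskip

\noindent\textit{Statement} $iii)$ The lotteries implementing $z$ form a non
empty polytope, and $V$ is bilinear and antisymmetric. The minimax theorem gives
a competitive compromise $L$.

Suppose $L'$ stochastically dominates $L$ for all agents, strictly for some.
Then $L'$ also uses only safe assignments and implements $z$. Let
$v_i(f)=\Pr_L[f\succ_iP_i]-\Pr_L[P_i\succ_if]$. This function has mean zero
under $L$ and increases weakly along $\succ_i$. Moreover $v_i(g)>v_i(f)$ if
$g\succ_if$ and $L$ gives $f$ to $i$ with positive probability. Coupling her two
allocations monotonically, we see that the mean of $v_i$ under $L'$ is non
negative for each $i$, and positive for some. These means add up to $V(L',L)$,
so $V(L,L')<0$, a contradiction. $\blacksquare$\smallskip

For stability alone a lower markup suffices, and a linear program can replace
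the fixed point.\smallskip

\textbf{Theorem 2} \textit{Every problem has an $8$-stable lottery over safe
assignments. One such lottery can be sampled in expected time polynomial in $n$
and $m$.}\smallskip

\textbf{Proof} Take $C=6$ and $\lambda=5/3$. As $e^{1/3}<7/5$ we have
$\kappa>1$. For any plan, summing (\ref{eq:main}) over $N_f$ gives
\begin{equation}
\mathbb{E}[c_P(f)]\leq\sum_{i\in N_f}e^{-q_i(f)}
+\frac{5}{18}\sum_{i\in N_f}r_i(f). \label{eq:eight}
\end{equation}
For a competitive menu both sums are at most $6t_f$, by (\ref{eq:entry}) and
(\ref{eq:tail}). So $\mathbb{E}[c_P(f)]\leq\frac{23}{3}t_f$. The algorithm is in
the Appendix. $\blacksquare$\smallskip

Stability is preserved by stochastic improvements, so there is also an
ordinally efficient $8$-stable lottery. We do not claim that the sampled one is
efficient.\smallskip

\textbf{Example 2: everybody wants to be together.} Let $n\geq2$ and suppose
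each agent's $m$ best allocations are those with congestion $n$. Gathering at
any one post is then competitive in the sense of \cite{BM}, which is the
indeterminacy noted there.

A competitive menu with markup $10$ posts no offer of size $n$, since
$d_f\leq n$. So every lottery over gatherings implements it, and by efficiency
a competitive compromise uses only gatherings. It is therefore a maximal
lottery (\cite{Fis}) over the posts. In particular it selects the Condorcet
winner when there is one.\smallskip

\textbf{Example 1 continued: a markup is necessary.} Applying Brouwer's theorem
to the rotation invariant menus gives an invariant competitive menu with markup
$C$. All offers of size at least $t$ are acceptable to everyone. Let $\pi$ be
the probability that one of them is posted at a given post.

If the menu is implemented, each agent is at her favourite post with congestion
at least $t$ with probability at least $\pi$. These $n$ events are disjoint, so
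$\pi\leq1/n$. Then (\ref{eq:entry}) at $(b,t)$ gives
\[
Ct\geq\sum_{k=1}^n(1-\pi)^k\geq(2t-2)(1-1/e).
\]
Letting $t$ grow, statement $i)$ of Theorem 1 fails for every markup below
$2(1-1/e)\simeq1.26$.

\section{lower quotas and arbitrary congestion}

Suppose each project $b$ must either stay closed or have at least $t_b\leq n$
members, as in \cite{BFIM} but without upper quotas. Each agent ranks the
projects she is willing to join, and may stay unmatched.\smallskip

\textbf{Corollary 1} \textit{There is a lottery over matchings that respect all
quotas such that, for every project $b$, the expected number of agents who
strictly prefer $b$ to their match is at most $8t_b$.}\smallskip

\textbf{Proof} Take the projects as posts, and add a post $o$ for the
unmatched, where congestion is irrelevant. If $i$ is willing to join $b$ and
$s\geq t_b$, she ranks $(b,s)$ as she ranks $b$, above $o$. All other
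allocations at projects are below $o$. These preferences increase weakly with
congestion, so Theorem 2 applies. A safe assignment gives everyone at least
$(o,1)$, hence it is a matching that respects the quotas.
$\blacksquare$\smallskip

Next let preferences over $\mathcal{F}$ be \textit{arbitrary}, so that
congestion may be good for some agents, bad for others, or neither. Suppose
each post can host several separate groups, and an agent cares about her post
and the size of her own group. This is a club economy with free entry. For
$m=1$ it is an anonymous hedonic game.\smallskip

\textbf{Corollary 2} \textit{There is a lottery over partitions into groups
with the following property. For every $b$ and $t$, the expected number of
agents who strictly prefer all the allocations $(b,s)\in\mathcal{F}$ with
$t\leq s<2t$ to their own is at most $8t$.}\smallskip

\textbf{Proof} Make each $(b,t)$ a project with quota $t$, which every agent is
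willing to join. She ranks it as her worst allocation $(b,s)$ with
$t\leq s<2t$. Apply Corollary 1. The members of an open project $(b,t)$ can be
split into groups at $b$ with sizes in $[t,2t)$, and unmatched agents stay
alone. Every agent counted in the statement strictly prefers the project
$(b,t)$ to her match. $\blacksquare$

\section{concluding comments}

\paragraph{main results}

Under positive congestion, free entry defines a competitive demand that
requires only ordinal preferences (Proposition 1). At a constant markup it can
be delivered by an ordinally efficient lottery that also respects every agent's
guarantee (Theorem 1). Randomisation thus restores stability up to a universal
factor, with no restriction on tastes or group sizes (Theorem 2).

\paragraph{two open questions}

1). What is the best factor in Theorem 2? It lies between $1$ and $23/3$ for
existence, and we know no problem without a $1$-stable lottery. The gap matters
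for large coalitions, since a factor $\alpha$ says nothing about offers of size
above $n/\alpha$.

2). Is there always a \textit{deterministic} assignment that is stable up to a
universal factor? Example 1 shows that this factor would be at least $2$, and
Proposition 2 gives only a logarithmic bound.

\section{appendix}

\subsection{proof of Proposition 2}

We settle the agents in rounds. Let $R$ be the set of those still unsettled.
Keep the offers and the sets $\mathcal{F}_i$ unchanged, and take a competitive
menu $z$ with markup $2$ for the population $R$. By (\ref{eq:plan}),
$\sum_ft_fz_f\leq|R|/2$. For $i\in R$ let
$G_i=\{f\in\mathcal{F}_i:q_i(f)-z_f<1\}$, a top segment of her ranking.

If $z(\mathcal{F}_i)<1$ then $G_i=\mathcal{F}_i$. We declare $i$ settled, and
will place her at the very end by Lemma 1. Every other agent of $R$ has
$z(G_i)\geq1$. While some offer $f$ lies in $G_i$ for $t_f$ unsettled agents,
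settle these agents at its post. When this stops, the set $R'$ of unsettled
agents satisfies
\[
|R'|\leq\sum_{i\in R'}z(G_i)\leq\sum_ft_fz_f\leq|R|/2.
\]
We repeat with $R'$ until everybody is settled.

An agent settled in a round ends with an allocation in her set $G_i$ for that
round. If she claims $f$ then $f\in\mathcal{F}_i$ and $q_i(f)<1$. By
(\ref{eq:entry}) a round has at most $2e\,t_f$ such agents. After
$\lfloor\log_2(n/t_f)\rfloor$ rounds fewer than $2t_f$ agents are unsettled.
Hence $c_P(f)\leq2e\,t_f\log_2(n/t_f)+2t_f\leq6t_f\log_2(2n/t_f)$.
$\blacksquare$

\subsection{the algorithm of Theorem 2}

For $u=k/(8n)$ and $k=1,\dots,8n$, the line $q\mapsto u(1-\ln u-q)$ is tangent
to $e^{-q}$. Lower its intercept by at most $1/(8n)$ to a rational number of
polynomial length, and call the result $\ell_k$. For $q\geq0$
\begin{equation}
e^{-q}-\frac{1}{4n}\leq\max\{0,\ell_1(q),\dots,\ell_{8n}(q)\}\leq e^{-q}.
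\label{eq:lines}
\end{equation}
The upper bound is convexity. The lower bound is clear if $e^{-q}<1/(8n)$.
Otherwise take the largest $u\leq e^{-q}$: its tangent is at least $u$ at $q$.

Consider non negative variables $z_f$, and $y_{if},\xi_{if}$ for
$f\in\mathcal{F}_i$. Impose (\ref{eq:plan}) with $C=6$, and
\[
\xi_{if}\geq\ell_k(q_i(f))\ \text{ for all }k,\qquad
\sum_{i\in N_f}\xi_{if}\leq6t_f,\qquad\sum_{i\in N_f}r_i(f)\leq6t_f.
\]
This is a linear system of polynomial size. It is feasible: take a competitive
menu, $y=x$ and $\xi_{if}=e^{-q_i(f)}$. So we find a solution in polynomial
time. By (\ref{eq:eight}) and (\ref{eq:lines}), the draft applied to it gives
$\mathbb{E}[c_P(f)]\leq\frac{23}{3}t_f+\frac14<8t_f$.

The expected number of attempts is $\lambda\sum_fz_f\leq\lambda n/C$. Each
attempt, and the placement of Lemma 1, takes expected polynomial time.
$\blacksquare$

\subsection{weighted congestion}

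Now agent $i$ adds $w_i>0$ to the congestion of her post. An offer is a pair
$(a,t)$, where $t$ is the total weight of some non empty coalition. Agent $i$
ranks the offers with $t\geq w_i$, and prefers higher congestion at each post.
She accepts those at least as good as every $(a,w_i)$. Let $c_P(f)$ be the
total weight of the agents who rank $f$ above their allocation.\smallskip

\textbf{Proposition 3} \textit{For any weights there is a lottery that gives
each agent an acceptable allocation, and such that
$\mathbb{E}[c_P(f)]\leq16t_f$ for all $f$.}\smallskip

\textbf{Proof} Put $\tau_f=2t_f$. Weight the sum in $d_f$ by $w_i$, and replace
$t_f$ by $\tau_f$ in Definition 3. The proof of Proposition 1, on a large
enough cube, gives a menu with
\[
\sum_iw_ix_{if}=C\tau_fz_f\qquad\text{and}\qquad
\sum_{i\in N_f}w_ie^{-q_i(f)}\leq C\tau_f.
\]
Run the draft with $p_{jk}=x_{jk}/(Cz_k)$ and
$\delta=\sum_{j\in D}w_jp_{jk}/\tau_k$. The first two inequalities in
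(\ref{eq:p}) still hold, and $\sum_jw_jp_{jk}=\tau_k$. Agents who accept no open
offer go to the post where they most like being alone.

After a success, let $S=N_k\setminus D$. The vector
$(p_{jk}/(1-\delta))_{j\in S}$ lies in the polytope
$\{\pi\in[0,1]^S:\sum_jw_j\pi_j=\tau_k\}$, whose vertices have at most one
fractional coordinate. Draw a vertex with this vector as its mean, then round
the fractional coordinate without bias. As $w_j\leq t_k$ on $S$, the team has
weight between $t_k$ and $3t_k$. So the offer is honoured and
(\ref{eq:attempt}) holds. Step 2 is unchanged.

In Step 3 use $h_k(j)=w_j\sum_{\ell\in Q,\,\ell>k}z_\ell p_{j\ell}/\tau_\ell$.
Again $h_0(N)=q$ and (\ref{eq:in}) holds, while (\ref{eq:jump}) becomes
$h_k(T)\leq3/(2C)$. On $[0,3/(2C)]$ we have $e^{\mu u}\leq1+\eta Cu$ with
\[
\eta=\tfrac23\bigl(e^{3\lambda/(2(C-1))}-1\bigr).
\]
Hence (\ref{eq:out}) holds with this $\eta$, and (\ref{eq:main}) holds with
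$\kappa=\lambda(1-\eta)$.

Take $\lambda=5/3$ and $C=19/3$. As $e^{15/32}<8/5$ we get $\eta<2/5$ and
$\kappa>1$. With (\ref{eq:tail}) this gives
$\mathbb{E}[c_P(f)]\leq(1+\lambda/C)\,C\tau_f=16t_f$. $\blacksquare$

\end{document}
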